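\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Stochastic Navier-Stokes Equations with Navier Boundary Conditions: A Direct Proof of Strong Well-Posedness}
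\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Goodair's theorem that the 2D stochastic Navier-Stokes equation with Navier boundary conditions, driven by additive, multiplicative or transport noise, has a unique global solution which is both probabilistically and analytically strong. One elementary supermartingale inequality shows that the Galerkin approximations converge in probability, on the given probability space and on the whole time interval. The proof needs no weak solution, no tightness, no Yamada-Watanabe theorem and no limit of hitting times. It also removes the requirement that the friction coefficient dominate the curvature, and uses seven of the thirteen original conditions on the noise. As a supplement we obtain the inviscid limit in law for Lie transport noise, on domains which need not be convex.
\end{abstract}

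\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Randomly forced Navier-Stokes equations have been studied since Bensoussan and Temam \cite{BT}, and noise depending on the velocity gradient since at least Brze\'zniak, Capi\'nski and Flandoli \cite{BCF}. Much of the present interest in the latter comes from Holm's Stochastic Advection by Lie Transport (SALT) \cite{Holm}. We consider, in a smooth bounded domain $\dom\subset\R^2$, the equation
\[
du+\big((u\cdot\nabla)u-\nu\Delta u\big)\,dt+\sum_{i=1}^\infty \cG_i(u)\,dW^i+\nabla d\rho=0,\qquad \operatorname{div}u=0,
\]
with It\^o or Stratonovich noise, under the Navier boundary conditions
\begin{equation}\label{navier}
u\cdot\mathbf n=0,\qquad 2(Du)\mathbf n\cdot\iota+\alpha\,u\cdot\iota=0 .
\end{equation}
Here $\mathbf n$ is the outward unit normal, $\iota$ is its anticlockwise rotation by a right angle, $Du$ is the symmetric gradient and $\alpha\in C^2(\partial\dom;\R)$ is the friction coefficient. We write $\kappa$ for the curvature of the boundary. The main theorem of Goodair's paper \cite[Theorem 1.15]{G} states that if $\alpha\geq\kappa$, then every random initial velocity in $W^{1,2}$ which is divergence-free and tangent to the boundary gives rise to a unique global strong solution.

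We know of two proofs, the original one and its abstract form in \cite{G24}, and they follow the same route. A martingale weak solution is built by tightness and Skorokhod's theorem, as in \cite{GC}. A Yamada-Watanabe theorem returns it to the given probability space. The Galerkin approximations are then estimated in $W^{1,2}$ up to hitting times which depend on the dimension, as in \cite{GCL}. A Cauchy estimate, an equicontinuity estimate and an extension of a lemma of Glatt-Holtz and Ziane \cite{GZ} produce a common lower bound for those times. Weak compactness transfers the regularity to the solution, and unbounded initial data are treated by gluing. The variational theory offers no immediate shortcut. The results of \cite{LR,RSZ}, applied in $L^2$, give analytically weak solutions. Those of \cite{AV}, applied in $W^{1,2}$, ask for a Lipschitz estimate on the noise in that space, which \cite{G} does not assume.

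This paper contains two results.
\begin{enumerate}
\item A direct proof of the well-posedness theorem of \cite{G}, valid for every $\alpha$ and under weaker conditions on the noise: see Theorem \ref{main}.
\item As a supplement, the inviscid limit in law for SALT noise with $\alpha=2\kappa$, whatever the sign of $\kappa$: see Theorem \ref{inviscid}, and the remark after it for the comparison with \cite{G}.
\end{enumerate}

The simplification comes from asking less of the a priori estimates. We show only that certain families of random variables are bounded in probability. Unlike a moment bound, this property survives products and increasing functions. The random Gr\"onwall rate created by the nonlinear term is therefore admissible on the whole time interval, and the hitting times are not needed.

The individual tools are known, and we claim only the proof assembled from them. Lemma \ref{gronwall} is a tail form of the stochastic Gr\"onwall inequality; see Lenglart \cite{Len}, Scheutzow \cite{Sch} and Geiss \cite{Gei}, and \cite{AV} for its use in global well-posedness. Its exponential weight was used for Navier-Stokes by Schmalfuss \cite{Schm}. Showing that approximations are Cauchy in probability is Krylov's method for monotone SDEs \cite[Chapter 3]{PR}. The pairwise comparison of Galerkin approximations is the device of \cite{GZ}, and convergence in probability of approximations to 2D Navier-Stokes appears, in other settings, in \cite{MR,KUZ}. Finally, we owe to \cite{G} the observation that the Navier conditions make a $W^{1,2}$ estimate of the Galerkin system possible for transport noise.

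The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec prelim} fixes the spaces and the assumptions, and states the results.
\item Section \ref{sec strong} proves Theorem \ref{main}, in Subsections \ref{sub coeff} to \ref{sub strong}. Subsection \ref{sub verify} checks that SALT noise is covered.
\item Section \ref{sec inviscid} proves Theorem \ref{inviscid}. Nothing in it is used for Theorem \ref{main}.
\item Section \ref{sec conclusion} comments on the scope of the method.
\item Section \ref{sec appendix} is an appendix proving the Gr\"onwall lemma and the spectral properties of the Stokes operator. No result of \cite{G} or its sequels is assumed anywhere.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

\subsection{Elementary Notation}

We write $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\dom)$, whether the functions are scalar, vector or matrix valued. For a sequence $z=(z_i)$ in a normed space $X$ we put $\norm{z}_X^2=\sum_i\norm{z_i}_X^2$, and linear operators act on sequences termwise. We set $\cL_fg=(f\cdot\nabla)g$, $\curl f=\partial_1f^2-\partial_2f^1$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

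Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$ satisfying the usual conditions. A cylindrical Brownian motion $\cW$ is identified with its sequence $(W^i)$ of independent real Brownian motions, and $\int z\,d\cW=\sum_i\int z_i\,dW^i$. The \emph{drift} of an It\^o process is the integrand of its $dt$ term. A family $(Z_j)$ of nonnegative random variables is \emph{bounded in probability} if $\sup_j\Prob(Z_j>R)\to0$ as $R\to\infty$. Constants $C$ may change from line to line, but never depend on $\omega$ or on the Galerkin dimension.

\subsection{Functional Framework}

Let $U$ be the closure in $L^2(\dom;\R^2)$ of the smooth, compactly supported, divergence-free fields. Put
\[
H=U\cap W^{1,2},\qquad V=\{f\in H\cap W^{2,2}: f\text{ satisfies \eqref{navier}}\}.
\]
These are the spaces $L^2_\sigma$, $\bar W^{1,2}_\sigma$ and $\bar W^{2,2}_\alpha$ of \cite{G}. Let $\cP$ be the orthogonal projection of $L^2$ onto $U$, and let $A=-\cP\Delta$.

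We use some classical deterministic facts. The projection $\cP$ is bounded on each $W^{m,2}$, and its kernel consists of the gradients, so $\curl\cP f=\curl f$ \cite{Tem}. For $f,f'\in W^{1,2}$ and $g\in H$,
\begin{gather}
\norm{f}_{L^4}^2+\norm{f}^2_{L^2(\partial\dom)}\leq C\norm{f}\norm{f}_{W^{1,2}},\label{lady}\\
\inner{\cL_gf}{f'}=-\inner{f}{\cL_gf'},\label{skew}\\
\norm{\nabla g}^2=\norm{\curl g}^2-\int_{\partial\dom}\kappa|g|^2.\label{gradcurl}
\end{gather}
The first line combines Ladyzhenskaya's inequality with the trace inequality \cite[Theorem 1.5.1.10]{Gri}. The second is an integration by parts, and the third is \cite[Theorem 3.1.1.1]{Gri}. If $f\in U$ and $\curl f\in W^{m,2}$, then $f\in W^{m+1,2}$ \cite[Appendix I]{Tem}.

Fix an extension $b\in C^2(\overline{\dom};\R^2)$ of $(2\kappa-\alpha)\iota$, taking $b=0$ if $\alpha=2\kappa$. By \cite[Lemma 2.1]{CMR}, a field $f\in H\cap W^{2,2}$ satisfies
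\begin{equation}\label{curlbc}
f\in V\iff \curl f-b\cdot f\in W^{1,2}_0 .
\end{equation}
By \eqref{lady} we may fix $\mu>0$ so large that
\begin{equation}\label{Hprod}
\inner{f}{g}_H=\inner{\nabla f}{\nabla g}+\int_{\partial\dom}(\alpha-\kappa)f\cdot g+\mu\inner{f}{g}
\end{equation}
is an inner product on $H$, equivalent to that of $W^{1,2}$. We put $\Lambda=A+\mu$ and $\norm{\phi}_V=\norm{\Lambda\phi}$. The next lemma is of a standard kind (compare \cite{CMR,Kel}). We prove it in Subsection \ref{sub stokes} so as to cover every $\alpha$ and every domain.

\begin{lemma}\label{stokes}
The norm $\norm{\cdot}_V$ is equivalent on $V$ to the $W^{2,2}$ norm. For $\phi\in V$ and $g\in H$ we have $\inner{\Lambda\phi}{g}=\inner{\phi}{g}_H$ and
\begin{equation}\label{green}
\inner{A\phi}{g}=\inner{\curl\phi-b\cdot\phi}{\curl g}-\inner{\nabla^\perp(b\cdot\phi)}{g}.
\end{equation}
There is an orthonormal basis $(e_j)$ of $U$ with $e_j\in V\cap W^{3,2}$, $\Lambda e_j=\lambda_je_j$ and $0<\lambda_j\uparrow\infty$. Moreover
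\[
\norm{f}_H^2=\sum_j\lambda_j\inner{f}{e_j}^2,\qquad \norm{f}_V^2=\sum_j\lambda_j^2\inner{f}{e_j}^2,
\]
and $f\in U$ lies in $H$, respectively $V$, exactly when the corresponding series converges.
\end{lemma}

These series extend both norms to lower semicontinuous functions $U\to[0,\infty]$. The projection $\cP_n$ onto $V_n=\operatorname{span}\{e_1,\dots,e_n\}$ is orthogonal in each of $U$, $H$ and $V$. It converges strongly to the identity in each, and
\begin{equation}\label{tail}
\norm{(I-\cP_n)f}\leq\lambda_n^{-1/2}\norm{f}_H,\qquad \norm{(I-\cP_n)f}\leq\lambda_n^{-1}\norm{f}_V .
\end{equation}
By \eqref{lady}, the new norms differ from the usual ones only at lower order. For $f\in H$ and $\phi\in V$,
\begin{equation}\label{lower}
\big|\norm{f}_H^2-\norm{\nabla f}^2\big|\leq C\norm{f}\norm{f}_H,\qquad
\big|\norm{\phi}_V^2-\norm{A\phi}^2\big|\leq C\norm{\phi}\norm{\phi}_V .
\end{equation}

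\subsection{Assumptions on the Noise}

Let $\nu>0$ and let $\cG_i:H\to L^2(\dom;\R^2)$ be given. For each $i$, either $\cQ_i=0$ (It\^o noise), or $\cQ_i=\cP\cG_i$ and this map is linear (Stratonovich noise). As in \cite{G}, the equation to be solved is the projected It\^o form
\begin{equation}\label{eq}
u_t=u_0+\int_0^tF(u_s)\,ds+\int_0^t\sigma(u_s)\,d\cW_s,
\end{equation}
where
\[
F(\phi)=-\nu A\phi-\cP\cL_\phi\phi+S\phi,\qquad S=\frac12\sum_i\cQ_i^2,\qquad \sigma(\phi)=(-\cP\cG_i\phi)_{i\geq1}.
\]

\begin{assumption}\label{ass}
There are $c_i,k_i\geq0$ with $\sum_ic_i<\infty$ and $\sum_ik_i<2\nu$, and a nondecreasing function $K:[0,\infty)\to[1,\infty)$, with the following property. Write $K(f,g)=K(\norm{f}_H+\norm{g}_H)$. For all $f,g\in H$ and $\phi,\psi\in V\cap W^{3,2}$, with $z=\phi-\psi$,
\begin{align}
\norm{\cG_if}^2&\leq c_i(1+\norm{f}_H^2),\tag{N1}\label{N1}\\
\norm{\cG_if-\cG_ig}^2&\leq c_iK(f,g)\norm{f-g}_H^2,\tag{N2}\label{N2}\\
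\norm{\cG_i\phi}_{W^{1,2}}^2&\leq c_i(1+\norm{\phi}_V^2),\tag{N3}\label{N3}\\
\inner{\cQ_if}{g}^2&\leq c_i\norm{f}^2\norm{g}_H^2,\tag{N4}\label{N4}\\
\inner{\cQ_i^2\phi}{\phi}+\norm{\cG_i\phi}^2&\leq c_i(1+\norm{\phi}^2)+k_i\norm{\nabla\phi}^2,\tag{N5}\label{N5}\\
\inner{\cQ_i^2\phi}{A\phi}+\norm{\nabla\cP\cG_i\phi}^2&\leq c_i(1+\norm{\phi}_H^2)+k_i\norm{A\phi}^2,\tag{N6}\label{N6}\\
\inner{\cQ_i^2z}{z}+\norm{\cG_i\phi-\cG_i\psi}^2&\leq c_iK(\phi,\psi)\norm{z}^2+k_i\norm{z}_{W^{1,2}}^2.\tag{N7}\label{N7}
\end{align}
\end{assumption}

\begin{remark}
The thirteen inequalities of \cite[Subsection 1.3]{G} imply Assumption \ref{ass}, with $K$ a polynomial and the $c_i$ multiplied by a constant. Indeed \eqref{N1}, \eqref{N2}, \eqref{N3}, \eqref{N5} and \eqref{N6} are the first, second, third, fifth and sixth of them. Conditions \eqref{N4} and \eqref{N7} follow from the last two by the definition of the adjoint $\cQ_i^*$. The other six are not needed. The choice $\cQ_i=\cG_i$ is also allowed in \cite{G} when $\cP\cG_i^2=(\cP\cG_i)^2$. Replacing it by $\cP\cG_i$ changes neither the projected equation nor the inequalities above, so that case is included.
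\end{remark}

\subsection{Stochastic Advection by Lie Transport}

Let $\xi_i\in U\cap W^{3,\infty}$, and suppose that the numbers $x_i=\norm{\xi_i}_{W^{3,\infty}}^2$ are summable. SALT noise is the choice $\cG_i=B_i$, $\cQ_i=\cP B_i$, where
\[
B_if=\cL_{\xi_i}f+\sum_{l=1}^2f^l\nabla\xi_i^l .
\]
Unlike \cite{G}, we do not ask that $\xi_i$ vanish on the boundary. By \eqref{skew} there is a first order operator $B_i^*$ with $\inner{B_if}{g}=\inner{f}{B_i^*g}$ for all $f,g\in W^{1,2}$, and $B_i+B_i^*$ is multiplication by the matrix $2D\xi_i$.

\subsection{Notions of Solution and Main Results}

\begin{definition}
A \emph{strong solution} of \eqref{eq} is an adapted process $u$, progressively measurable in $V$, whose paths lie almost surely in $C([0,T];H)\cap L^2([0,T];V)$, and for which \eqref{eq} holds in $U$, almost surely for all $t\in[0,T]$.
\end{definition}

Since $u_0$ need not lie in $V$, progressive measurability in $V$ is understood, as usual, up to a $\Prob\otimes dt$ null set.

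\begin{theorem}\label{main}
Let $\alpha\in C^2(\partial\dom;\R)$ and let Assumption \ref{ass} hold. For every $\mathcal F_0$-measurable $u_0:\Omega\to H$, equation \eqref{eq} has a strong solution, and any two strong solutions are indistinguishable.
\end{theorem}

The case $\alpha\geq\kappa$ contains \cite[Theorem 1.15]{G}.

\begin{definition}
A \emph{martingale weak solution} of the SALT Euler equation consists of a filtered probability space, a cylindrical Brownian motion $\tilde\cW$ on it, and a process $\tilde u$ progressively measurable in $H$, with paths in $C([0,T];U)\cap L^\infty([0,T];H)$. We require that $\tilde u_0$ have the law of $u_0$ and that, for each $\phi\in H$, almost surely for all $t$,
\begin{equation}\label{euler}
\inner{\tilde u_t-\tilde u_0}{\phi}=\int_0^t\Big(\frac12\sum_i\inner{B_i\tilde u_s}{B_i^*\phi}-\inner{\cL_{\tilde u_s}\tilde u_s}{\phi}\Big)ds-\sum_i\int_0^t\inner{B_i\tilde u_s}{\phi}\,d\tilde W^i_s .
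\end{equation}
\end{definition}

\begin{theorem}\label{inviscid}
Let $\alpha=2\kappa$, let $u_0:\Omega\to H$ be $\mathcal F_0$-measurable, and let $0<\nu_k\to0$. Denote by $v^k$ the strong solution of \eqref{eq} with SALT noise and viscosity $\nu_k$. Then a subsequence of $(v^k)$ converges in law on $C([0,T];U)$ to a martingale weak solution of the SALT Euler equation.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.17]{G}, we assume neither $\kappa\geq0$ nor a moment of $u_0$. On the other hand, that theorem asserts almost sure convergence on a new probability space with a single Brownian motion driving all the approximations. Our proof gives almost sure convergence with a Brownian motion depending on $k$, and we do not claim the stronger form.
\end{remark}

\section{Solutions of the Stochastic Navier-Stokes Equation}\label{sec strong}

In this section $\nu$ is fixed and constants may depend on it. Enlarging $K$, we assume that $K(r)\geq1+r^2$.

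\subsection{Estimates on the Coefficients}\label{sub coeff}

\begin{proposition}\label{coeff}
There are $\gamma,C>0$ such that for all $\phi,\psi\in V$ and $g\in H$, with $z=\phi-\psi$,
\begin{align}
\norm{F(\phi)}+\norm{\sigma(\phi)}_H&\leq C(1+\norm{\phi}_H)(1+\norm{\phi}_V),\label{growth}\\
|\inner{F(\phi)-F(\psi)}{g}|+\norm{\sigma(\phi)-\sigma(\psi)}\norm{g}_H&\leq CK(\phi,\psi)\norm{z}_H\norm{g}_H,\label{lip}\\
2\inner{F(\phi)}{\phi}+\norm{\sigma(\phi)}^2&\leq C+C\norm{\phi}^2-\gamma\norm{\phi}_H^2,\label{energy}\\
2\inner{F(\phi)}{\Lambda\phi}+\norm{\sigma(\phi)}_H^2&\leq C+C(1+\norm{\phi}^2\norm{\phi}_H^2)\norm{\phi}_H^2-\gamma\norm{\phi}_V^2,\label{enstrophy}\\
2\inner{F(\phi)-F(\psi)}{z}+\norm{\sigma(\phi)-\sigma(\psi)}^2&\leq CK(\phi,\psi)\norm{z}^2-\gamma\norm{z}_H^2.\label{mono}
\end{align}
\end{proposition}

\begin{proof}
As $\cP$ maps $W^{1,2}$ boundedly into $H$, \eqref{N3} gives
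\begin{equation}\label{sigmaH}
\norm{\cP\cG_i\phi}_H^2\leq Cc_i(1+\norm{\phi}_V^2).
\end{equation}
This extends from $V\cap W^{3,2}$ to $V$: apply it to $\cP_n\phi$, and use \eqref{N2} and lower semicontinuity. Since $\cQ_i$ is linear, scaling in \eqref{N1} and \eqref{sigmaH} gives $\norm{\cQ_if}^2\leq c_i\norm{f}_H^2$ and $\norm{\cQ_i\phi}_H^2\leq Cc_i\norm{\phi}_V^2$. Together with \eqref{N4}, these yield
\[
\norm{S\phi}\leq C\norm{\phi}_V,\qquad |\inner{S\phi}{g}|\leq C\norm{\phi}_H\norm{g}_H .
\]
For the nonlinear term we have $\cL_\phi\phi-\cL_\psi\psi=\cL_\phi z+\cL_z\psi$. H\"older's inequality and \eqref{lady} give
\begin{equation}\label{nonlin}
\norm{\cL_\phi\phi}\leq C\norm{\phi}^{1/2}\norm{\phi}_H\norm{\phi}_V^{1/2},\qquad
|\inner{\cL_\phi\psi}{g}|\leq\norm{\phi}_{L^4}\norm{\nabla\psi}\norm{g}_{L^4}.
\end{equation}
These bounds and \eqref{N2} prove \eqref{growth} and \eqref{lip}.

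The map $F:V\to U$ is continuous, because $\norm{\cL_\phi\psi}\leq C\norm{\phi}_V\norm{\psi}_V$. By the approximation just used, it therefore suffices to prove the last three inequalities for $\phi,\psi\in V\cap W^{3,2}$. Put $\theta=2\nu-\sum_ik_i>0$, and recall that $\inner{A\phi}{\phi}=\norm{\phi}_H^2-\mu\norm{\phi}^2$.

By \eqref{skew}, \eqref{N5} and \eqref{lower}, the left side of \eqref{energy} is at most
\[
-\theta\norm{\phi}_H^2+C(1+\norm{\phi}\norm{\phi}_H).
\]
In \eqref{mono}, the nonlinear term reduces by \eqref{skew} to $-2\inner{\cL_z\psi}{z}$. By \eqref{nonlin}, \eqref{lady}, \eqref{N7} and \eqref{lower}, the left side is then at most
\[
-\theta\norm{z}_H^2+CK(\phi,\psi)\norm{z}^2+C(1+\norm{\psi}_H)\norm{z}\norm{z}_H .
\]
For \eqref{enstrophy}, use \eqref{lower}, and then \eqref{N6}, \eqref{N1} and \eqref{sigmaH}, to obtain
\begin{align*}
2\inner{S\phi}{\Lambda\phi}+\norm{\sigma(\phi)}_H^2
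&\leq 2\inner{S\phi}{A\phi}+\norm{\nabla\sigma(\phi)}^2+2\mu\norm{S\phi}\norm{\phi}+C\norm{\sigma(\phi)}\norm{\sigma(\phi)}_H\\
&\leq (2\nu-\theta)\norm{\phi}_V^2+C(1+\norm{\phi}_H)(1+\norm{\phi}_V).
\end{align*}
Since $\inner{A\phi}{\Lambda\phi}=\norm{\phi}_V^2-\mu\norm{\phi}_H^2$, the left side of \eqref{enstrophy} is, by \eqref{nonlin}, at most
\[
-\theta\norm{\phi}_V^2+C(1+\norm{\phi}_H)(1+\norm{\phi}_V)+C\norm{\phi}^{1/2}\norm{\phi}_H\norm{\phi}_V^{3/2}.
\]
In all three cases Young's inequality gives the claim with $\gamma=\theta/2$.
\end{proof}

\subsection{The Galerkin Approximation}\label{sub galerkin}

Each estimate below is an application of Lemma \ref{gronwall}. That lemma concerns a nonnegative It\^o process $X$ with drift at most $aX+h-Y$, where $a,h,Y\geq0$. It bounds $\sup_tX_t+\int_0^TY$ in probability in terms of $X_0$, $\int_0^Ta$ and $\int_0^Th$, with no condition on the local martingale part.

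Consider the equation in $V_n$
\begin{equation}\label{galerkin}
du^n=\cP_nF(u^n)\,dt+\cP_n\sigma(u^n)\,d\cW,\qquad u^n_0=\cP_nu_0 .
\end{equation}
Its coefficients are locally Lipschitz by \eqref{lip}, so it has a unique solution up to an explosion time. For $v\in C([0,T];U)$ put
\[
\cE(v)=\sup_{t\leq T}\norm{v_t}_H^2+\int_0^T\norm{v_t}_V^2\,dt\in[0,\infty].
\]

\begin{proposition}\label{bound}
Each $u^n$ exists on $[0,T]$, and the family $(\cE(u^n))_n$ is bounded in probability.
\end{proposition}

\begin{proof}
By It\^o's formula and \eqref{energy}, the drift of $\norm{u^n}^2$ is
\[
2\inner{F(u^n)}{u^n}+\norm{\cP_n\sigma(u^n)}^2\leq C+C\norm{u^n}^2-\gamma\norm{u^n}_H^2 .
\]
Apply Lemma \ref{gronwall}(i), with $a=h=C$, to this process stopped when $\norm{u^n}\geq r$ first holds. The bound does not depend on $r$, so the probability of stopping by time $T$ tends to zero as $r\to\infty$. Hence there is no explosion. The same lemma, without stopping, now shows that
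\[
Z_n=\sup_{t\leq T}\norm{u^n_t}^2+\int_0^T\norm{u^n_t}_H^2\,dt
\]
is bounded in probability.

Since $\Lambda u^n\in V_n$ and $\cP_n$ is a contraction on $H$, the drift of $X=\norm{u^n}_H^2$ is at most $2\inner{F(u^n)}{\Lambda u^n}+\norm{\sigma(u^n)}_H^2$. By \eqref{enstrophy}, Lemma \ref{gronwall}(i) applies with
\[
a=C(1+\norm{u^n}^2\norm{u^n}_H^2),\qquad h=C,\qquad Y=\gamma\norm{u^n}_V^2 ,
\]
because $X_0\leq\norm{u_0}_H^2$ and $\int_0^Ta\leq C(T+Z_n^2)$.
\end{proof}

\begin{proposition}\label{cauchy}
The following family, indexed by the pairs $n\geq m$, is bounded in probability:
\[
\lambda_m\Big(\sup_{t\leq T}\norm{u^n_t-u^m_t}^2+\int_0^T\norm{u^n_t-u^m_t}_H^2\,dt\Big).
\]
\end{proposition}

\begin{proof}
Put $z=u^n-u^m$. Since $\cP_nz=z$ and $(I-\cP_m)z=(I-\cP_m)u^n$,
\[
\inner{\cP_nF(u^n)-\cP_mF(u^m)}{z}=\inner{F(u^n)-F(u^m)}{z}+\inner{F(u^m)}{(I-\cP_m)u^n}.
\]
Since $\cP_m$ and $\cP_n-\cP_m$ have orthogonal ranges,
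\[
\norm{\cP_n\sigma(u^n)-\cP_m\sigma(u^m)}^2=\norm{\cP_m(\sigma(u^n)-\sigma(u^m))}^2+\norm{(\cP_n-\cP_m)\sigma(u^n)}^2 .
\]
By \eqref{mono} and \eqref{tail}, the drift of $X=\lambda_m\norm{z}^2$ is therefore at most $aX+h-Y$, where
\[
a=CK(u^n,u^m),\qquad h=2\norm{F(u^m)}\norm{u^n}_V+\norm{\sigma(u^n)}_H^2,\qquad Y=\gamma\lambda_m\norm{z}_H^2 .
\]
By \eqref{tail} and \eqref{growth},
\[
X_0\leq\norm{u_0}_H^2,\qquad \int_0^Ta\leq CK\big(\cE(u^n)^{1/2}+\cE(u^m)^{1/2}\big),\qquad \int_0^Th\leq C\big(1+\cE(u^n)+\cE(u^m)\big)^2 .
\]
All three are bounded in probability by Proposition \ref{bound}, and Lemma \ref{gronwall}(i) concludes the proof.
\end{proof}

\subsection{Strong Solutions}\label{sub strong}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The limit.} As $\lambda_m\to\infty$, Proposition \ref{cauchy} shows that $(u^n)$ is Cauchy in probability in the Banach space $C([0,T];U)\cap L^2([0,T];H)$. Its limit $u$ is adapted, and a subsequence converges to it almost surely. The functional $\cE=\sup_j\cE(\cP_j\,\cdot)$ is lower semicontinuous on $C([0,T];U)$, so Fatou's lemma gives
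\begin{equation}\label{fatou}
\Prob(\cE(u)>R)\leq\sup_n\Prob(\cE(u^n)>R).
\end{equation}
Thus $\cE(u)<\infty$ almost surely. The process $u\mathbf 1_{\{\norm{u}_V<\infty\}}$ agrees with $u$ almost everywhere. It is progressively measurable in $V$, being the pointwise limit in $V$ of its projections. By \eqref{growth},
\begin{equation}\label{integrable}
\int_0^T\big(\norm{F(u_t)}^2+\norm{\sigma(u_t)}_H^2\big)dt<\infty\quad\text{almost surely},
\end{equation}
so the integrals in \eqref{eq} are defined.

\emph{The equation.} Fix $j$. By \eqref{lip},
\[
\int_0^T\Big(\inner{F(u^n)-F(u)}{e_j}^2+\norm{\sigma(u^n)-\sigma(u)}^2\Big)dt
\leq C_jK\big(\cE(u^n)^{1/2}+\cE(u)^{1/2}\big)^2\int_0^T\norm{u^n-u}_H^2\,dt ,
\]
which tends to zero in probability. Hence both integrals in the $e_j$ coordinate of \eqref{galerkin} converge in probability, uniformly in time, to those in the $e_j$ coordinate of \eqref{eq}. As $j$ is arbitrary, \eqref{eq} holds.

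\emph{Continuity in $H$.} For $n\geq m$, the finite dimensional It\^o formula shows that the drift of $X=\norm{(\cP_n-\cP_m)u}_H^2$ is at most
\[
h_m=2\norm{F(u)}\norm{(I-\cP_m)u}_V+\norm{(I-\cP_m)\sigma(u)}_H^2 .
\]
Also $X_0\leq\norm{(I-\cP_m)u_0}_H^2$. This bound and $\int_0^Th_m$ tend to zero almost surely as $m\to\infty$, by dominated convergence, \eqref{integrable} and $\cE(u)<\infty$. By Lemma \ref{gronwall}(ii) with $a=0$, the sequence $(\cP_nu)$ is Cauchy in probability in $C([0,T];H)$. Its limit can only be $u$, so $u$ is a strong solution.

\emph{Uniqueness.} Let $u$ and $v$ be strong solutions. Both satisfy \eqref{integrable}, so $u-v$ is an It\^o process in the Hilbert space $U$. By It\^o's formula \cite[Theorem 4.32]{DZ} and \eqref{mono}, the drift of $X=\norm{u-v}^2$ is at most $CK(u,v)X$. The paths of $K(u,v)$ are bounded and $X_0=0$, so $X=0$ by Lemma \ref{gronwall}(ii).
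\end{proof}

\subsection{Verifying the Assumptions for SALT Noise}\label{sub verify}

\begin{proposition}\label{salt}
SALT noise satisfies Assumption \ref{ass} for every $\nu>0$ and every $\alpha$.
\end{proposition}

\begin{proof}
Conditions \eqref{N1} to \eqref{N4} hold with $c_i=Cx_i$, since $B_i$ and $B_i^*$ are linear and of first order. Write $\cL_i=\cL_{\xi_i}$ and $\xi^\perp=(-\xi^2,\xi^1)$. Comparing components gives
\[
B_if=\nabla(\xi_i\cdot f)+(\curl f)\,\xi_i^\perp .
\]
Thus $B_i$ maps gradients to gradients, so $\cQ_i^2=\cP B_i^2$. As $\operatorname{div}\xi_i=0$, we also get $\curl\cQ_if=\cL_i\curl f$. (These two identities are used in the same role in \cite{G}.) For $z\in V$,
\begin{equation}\label{saltL2}
\inner{\cQ_i^2z}{z}+\norm{B_iz}^2=\inner{B_iz}{(B_i+B_i^*)z}\leq Cx_i\norm{z}\norm{z}_H .
\end{equation}
Next let $\phi\in V\cap W^{3,2}$, $w=\curl\phi$ and $\eta=b\cdot\phi$. By \eqref{green} and \eqref{skew},
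\begin{equation}\label{saltH1}
\inner{\cQ_i^2\phi}{A\phi}=-\norm{\cL_iw}^2+\inner{\cL_i\eta}{\cL_iw}-\inner{\nabla^\perp\eta}{\cQ_i^2\phi}.
\end{equation}
By \eqref{gradcurl} and \eqref{lady},
\[
\norm{\nabla\cQ_i\phi}^2\leq\norm{\cL_iw}^2+C\norm{\cQ_i\phi}\norm{\cQ_i\phi}_H .
\]
The terms $\norm{\cL_iw}^2$ cancel on adding, and $\norm{\nabla\eta}\leq C\norm{\phi}_H$. Hence the left side of \eqref{N6} is at most $Cx_i\norm{\phi}_H\norm{\phi}_V$. Young's inequality, applied to this bound and to \eqref{saltL2}, gives \eqref{N5} to \eqref{N7} with $k_i=\varepsilon x_i$ and $c_i=C_\varepsilon x_i$ for any $\varepsilon>0$. Choose $\varepsilon$ so that $\sum_ik_i<2\nu$.
\end{proof}

\section{The Zero Viscosity Limit}\label{sec inviscid}

We now take SALT noise and $\alpha=2\kappa$, and constants are independent of $\nu$. The strategy is that of \cite{G}, a vorticity bound followed by compactness, but we obtain the bound from the Galerkin system and need no vorticity equation.

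\subsection{Estimates Independent of the Viscosity}

\begin{proposition}\label{uniform}
The family $\big(\sup_{t\leq T}\norm{v^k_t}_H\big)_k$ is bounded in probability.
\end{proposition}

\begin{proof}
Since $b=0$, \eqref{green} reads $\inner{A\phi}{g}=\inner{\curl\phi}{\curl g}$. By \eqref{gradcurl}, $\norm{g}_H^2=\norm{\curl g}^2+\mu\norm{g}^2$. Hence $\norm{\curl g}^2=\sum_j(\lambda_j-\mu)\inner{g}{e_j}^2$ with every $\lambda_j\geq\mu$, and so $\norm{\curl\cP_ng}\leq\norm{\curl g}$.

Let $u^n$ solve \eqref{galerkin} for some $\nu>0$, put $w=\curl u^n$, and apply It\^o's formula to $\norm{w}^2=\inner{Au^n}{u^n}$. By \eqref{skew},
\[
\inner{\cQ_iu^n}{Au^n}=\inner{\cL_iw}{w}=0,\qquad \inner{\cP\cL_{u^n}u^n}{Au^n}=\inner{\cL_{u^n}w}{w}=0,
\]
so the martingale and the nonlinear term vanish. By \eqref{saltH1} with $\eta=0$, the drift is
\[
-2\nu\norm{Au^n}^2+\sum_i\big(\norm{\curl\cP_n\cQ_iu^n}^2-\norm{\cL_iw}^2\big)\leq0 .
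\]
Thus $\norm{w_t}\leq\norm{\curl u_0}$ for all $t$. By \eqref{saltL2}, the drift of $\norm{u^n}^2$ is then at most
\[
C\norm{u^n}\norm{u^n}_H\leq C\norm{u^n}^2+C\norm{\curl u_0}^2 .
\]
Lemma \ref{gronwall}(i) shows that $\sup_t\norm{u^n_t}$, and hence $\sup_t\norm{u^n_t}_H$, is bounded in probability over all $n$ and $\nu$. The bound passes to the limit in $n$ as in \eqref{fatou}.
\end{proof}

\subsection{Tightness and Passage to the Stochastic Euler Equation}

\begin{proof}[Proof of Theorem \ref{inviscid}]
The coordinates of $v^k$ satisfy
\begin{equation}\label{coord}
d\inner{v^k}{e_j}=f_j(\nu_k,v^k)\,dt+g_j(v^k)\,d\cW,
\end{equation}
where $g_j(v)=(-\inner{v}{B_i^*e_j})_{i\geq1}$ and
\[
f_j(\nu,v)=-\nu(\lambda_j-\mu)\inner{v}{e_j}+\inner{v}{\cL_ve_j}+\frac12\sum_i\inner{v}{(B_i^*)^2e_j}.
\]
Since $e_j\in W^{3,2}\subset W^{1,\infty}$, the maps $f_j:[0,\infty)\times U\to\R$ and $g_j:U\to\ell^2$ are continuous, and bounded on bounded sets.

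\emph{Tightness.} Stop $v^k$ when $\norm{v^k}\geq R$ first holds. The increments of $\inner{v^k}{e_j}$ then have fourth moments at most $C_{j,R}|t-s|^2$. By Kolmogorov's criterion and Proposition \ref{uniform}, the laws of $(\inner{v^k}{e_j})_k$ are tight on $C([0,T])$ for each $j$. If the sets $\mathcal K_j\subset C([0,T])$ are compact, then by \eqref{tail} so is
\[
\big\{v\in C([0,T];U):\ \sup\nolimits_t\norm{v_t}_H\leq R,\ \ \inner{v}{e_j}\in\mathcal K_j\text{ for all }j\big\}.
\]
Hence the laws of $(v^k)$ are tight on $C([0,T];U)$.

\emph{The limit.} Regard $\cW$ as a continuous process in the space $\mathfrak U'$ of sequences with $\sum_ii^{-2}y_i^2<\infty$. Along a subsequence, Skorokhod's theorem provides copies $(\tilde v^k,\tilde\cW^k)$ of $(v^k,\cW)$ converging almost surely in $C([0,T];U\times\mathfrak U')$ to a pair $(\tilde u,\tilde\cW)$. Then $\tilde u_0$ has the law of $u_0$, and $\sup_t\norm{\tilde u_t}_H<\infty$ almost surely as in \eqref{fatou}.

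Independence of the Brownian increments from the past of the pair is a property of the joint law, and it survives convergence in law. So each of $\tilde\cW^k$ and $\tilde\cW$ is a cylindrical Brownian motion for the augmented filtration generated by its own pair. The process $\tilde u=\lim_j\cP_j\tilde u$ is progressively measurable in $H$. The copies satisfy \eqref{coord}, since the stochastic integral there is a limit in probability of Riemann sums.

We now use \cite[Lemma 2.1]{DGT}. It states that if cylindrical Brownian motions converge in probability in $C([0,T];\mathfrak U')$, and integrands predictable for the respective filtrations converge in probability in $L^2([0,T];\ell^2)$, then the stochastic integrals converge in probability in $L^2([0,T])$. By the continuity of $f_j$ and $g_j$, the pair $(\tilde u,\tilde\cW)$ therefore satisfies \eqref{coord} with viscosity $0$. This holds for almost every $t$, and then for all $t$ by continuity. As $\tilde u$ takes values in $H$, it is \eqref{euler} for $\phi=e_j$. Every term of \eqref{euler} is linear in $\phi\in H$ and continuous in probability, so the general case follows by density.
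\end{proof}

\section{Conclusion}\label{sec conclusion}

Three questions about the scope of the argument remain.

\begin{itemize}
\item \emph{Why can $\alpha\geq\kappa$ be dropped?}
\end{itemize}
In \cite{G} this condition makes \eqref{Hprod} an inner product with $\mu=0$, and in \cite{G24b} it leads to a restriction to convex domains. The estimates need only an inner product which is diagonal in the Galerkin basis. The usual shift of $A$ by a constant supplies one for every $\alpha$, at the price of the lower order terms in \eqref{lower}.

\begin{itemize}
\item \emph{Where are the Navier conditions used?}
\end{itemize}
They make the form domain of the Stokes operator equal to the whole of $U\cap W^{1,2}$. This gives \eqref{sigmaH} and lets us discard $\cP_n$ from the It\^o correction in Proposition \ref{bound}. For the no-slip condition $\cP\cG_i\phi$ need not lie in the form domain, and our proof does not address that case.

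\begin{itemize}
\item \emph{What is lost by working in probability?}
\end{itemize}
We obtain no moment bounds, which Theorem \ref{main} does not assert and which cannot hold for general $u_0$. We do obtain a rate. Letting $n\to\infty$ in Proposition \ref{cauchy} shows that $\lambda_m^{1/2}\sup_t\norm{u_t-u^m_t}$ is bounded in probability.

\section{Appendix}\label{sec appendix}

\subsection{Gr\"onwall Lemma}

\begin{lemma}\label{gronwall}
Let $X_t=X_0+\int_0^t\beta_s\,ds+M_t$ be a nonnegative continuous adapted process, where $M$ is a continuous local martingale with $M_0=0$. Suppose that
\[
\beta\leq aX+h-Y,
\]
where $a,h,Y$ are nonnegative and progressively measurable with integrable paths. Put $X^*=\sup_{t\leq T}(X_t+\int_0^tY)$ and $J=X_0+\int_0^Th$. Then for all $L,R,\delta>0$,
\[
\Prob(X^*>L)\leq\frac{\delta\exp(R)}{L}+\Prob(J>\delta)+\Prob\Big(\int_0^Ta>R\Big).
\]
Consequently, for a family of such processes in which $\int_0^Ta$ is bounded in probability:
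\begin{enumerate}
\item[(i)] if $J$ is bounded in probability, then so is $X^*$;
\item[(ii)] if $J\to0$ in probability along a sequence, then $X^*\to0$ in probability. In particular, $J=0$ forces $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_t=\exp(-\int_0^ta)$ and $N_t=\int_0^tE_s\,dM_s$. The process $E$ is nonincreasing and at most $1$, so the product rule gives
\[
0\leq E_t\Big(X_t+\int_0^tY\Big)\leq E_tX_t+\int_0^tEY\leq X_0+\int_0^th+N_t .
\]
Let $\tau=T\wedge\inf\{t:X_0+\int_0^th>\delta\}$. Then $\delta+N_{t\wedge\tau}\geq0$: this is trivial where $\tau=0$, and follows from the display where $\tau>0$. A nonnegative local martingale is a supermartingale, so the maximal inequality yields
\[
\Prob\Big(\sup_t(\delta+N_{t\wedge\tau})>L\exp(-R)\Big)\leq\frac{\delta\exp(R)}{L}.
\]
On the event where $J\leq\delta$ and $\int_0^Ta\leq R$, we have $\tau=T$ and $X^*\leq\exp(R)\sup_t(\delta+N_t)$. This proves the inequality. For (i), choose $R$ and $\delta$ large, and then $L$ large. For (ii), fix $L$, choose $R$ large and then $\delta$ small, and pass to the limit.
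\end{proof}

\subsection{The Stokes Operator}\label{sub stokes}

\begin{proof}[Proof of Lemma \ref{stokes}]
The space $H$ is dense and compactly embedded in $U$. So $\inner{\cdot}{\cdot}_H$ is the form of a positive self-adjoint operator $\Lambda_0$ on $U$ with compact inverse. We show that $\Lambda_0$ has domain $V$ and equals $\Lambda$ there, that \eqref{green} holds, and that the eigenfunctions lie in $W^{3,2}$. The remaining assertions then follow from the spectral theorem and the open mapping theorem.

Let $f,g\in H$ and $\eta=b\cdot f$. Both fields are tangential on $\partial\dom$, so $(\alpha-2\kappa)f\cdot g=-\eta\,g\cdot\iota$ there. Stokes' theorem gives $\int_{\partial\dom}\eta\,g\cdot\iota=\inner{\eta}{\curl g}+\inner{\nabla^\perp\eta}{g}$. With the polarised form of \eqref{gradcurl}, we obtain
\begin{equation}\label{form}
\inner{f}{g}_H-\mu\inner{f}{g}=\inner{\curl f-\eta}{\curl g}-\inner{\nabla^\perp\eta}{g}.
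\end{equation}
If $f\in V$, then \eqref{curlbc} lets us integrate by parts with no boundary term. The right side becomes $-\inner{\nabla^\perp\curl f}{g}=\inner{Af}{g}$. This proves \eqref{green}, and shows that $\Lambda_0$ extends $\Lambda|_V$.

Conversely, let $f$ lie in the domain of $\Lambda_0$, and put $y=\Lambda_0f-\mu f+\nabla^\perp\eta\in L^2$. Let $\zeta\in W^{1,2}_0$ solve $\Delta\zeta=-\curl y$. For a scalar function $\psi\in W^{2,2}\cap W^{1,2}_0$, the field $g=\nabla^\perp\psi$ belongs to $H$, and \eqref{form} gives
\[
\inner{\curl f-\eta}{\Delta\psi}=\inner{y}{\nabla^\perp\psi}=\inner{\zeta}{\Delta\psi}.
\]
The functions $\Delta\psi$ exhaust $L^2$, so $\curl f=\eta+\zeta\in W^{1,2}$. Hence $f\in W^{2,2}$, and $f\in V$ by \eqref{curlbc}. If $f$ is an eigenfunction, we now have $\eta\in W^{2,2}$ and $y\in W^{1,2}$. Dirichlet regularity gives $\zeta\in W^{2,2}$, so $\curl f\in W^{2,2}$ and $f\in W^{3,2}$.
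\end{proof}

\end{document}
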